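# Vortex percolation in the stochastic Gross-Pitaevskii equation: an infinite tangle inside the ordered phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider 3d weakly interacting bosons in the equilibrium state of the lattice stochastic Gross-Pitaevskii equation. We prove that, when the mesh is fine compared with the healing length, infinite vortices coexist with a condensate over an interval of temperatures. The geometric threshold satisfies $T_{\rm L}\le(1-\kappa)T_{\rm c}$ with $\kappa>0$ independent of the mesh, so the two transitions remain apart in the continuum limit. This holds for the maximal reconnection rule, and for stochastic reconnection with any positive probability of joining lines that meet.

---

Superfluids, easy-plane magnets and models of cosmic strings share a broken U(1) symmetry and line defects. It has long been asked whether these lines become infinite exactly where order is lost. Some authors identified the two transitions [1]. Simulations of the XY model [2] and of the $|\psi|^4$ theory [3] placed the geometric threshold $T_{\rm L}$ slightly below $T_{\rm c}$. Kobayashi and Cugliandolo found $T_{\rm L}\simeq0.98\,T_{\rm c}$ for the stochastic Gross-Pitaevskii equation, and reported that their results persist on finer meshes [4,5]. A field theory of the geometric transition is given in [6].

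The evidence for this small separation is numerical, and it comes from finite systems and finite meshes. The closest rigorous results known to us concern vortices of independent phases [7], minority Ising spins in high dimension [8], and sign clusters of the real free field [9]. In this Letter we prove the separation for the interacting model at weak coupling, and show that it does not close as the mesh is refined.

The field obeys

$$(2i\mu-\gamma_{\rm L})\dot\psi=-\nabla^2\psi+g(|\psi|^2-\rho)\psi-\sqrt{\gamma_{\rm L}T}\,\xi$$

on a periodic cubic lattice with $L^3$ sites, $L$ even, spacing $\Delta x$ and nearest-neighbour Laplacian. With $\psi$ in units of $\sqrt{T/2\Delta x}$, the equilibrium weight [5] is $e^{-H}$, where

$$H=\frac12\sum_{\langle xy\rangle}|\psi_x-\psi_y|^2+\frac\lambda4\sum_x(|\psi_x|^2-\nu)^2,\qquad \lambda=\frac{gT\Delta x}{2},\quad \nu=\frac{2\rho\Delta x}{T}.$$

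Thus $\lambda\nu=(\Delta x/x_0)^2$, with $x_0=1/\sqrt{g\rho}$ the healing length. Let $G=0.2527\ldots$ be the Green function of the lattice Laplacian $-\Delta$ at the origin. We set $T_0=\rho\Delta x/2G$, so that $\nu=4G\,T_0/T$.

A face of the lattice is *pierced* by a vortex element if the phase winds around it. Each unit cube has as many incoming as outgoing elements. We use the reconnection rules of [3]. Independently in each cube, all elements are joined with probability $c$. Otherwise incoming and outgoing elements are paired uniformly at random. The maximal rule is $c=1$. If $l$ is the number of elements in the vortex through a given face, we define

$$P_\infty=\lim_{n\to\infty}\liminf_{L\to\infty}\mathbb P(l\ge n),\qquad T_{\rm L}=\inf\{T:P_\infty>0\}.$$

The condensate density is $\liminf_L\langle|\Psi|^2\rangle$, with $\Psi$ the spatial average of $\psi$. $T_{\rm c}$ is the supremum of the temperatures at which it is positive.

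**Theorem.** *For every $c\in(0,1]$ there are $\kappa,a_0>0$ such that, whenever $\Delta x\le a_0x_0$,*

$$P_\infty>0\qquad\text{for all }\ (1-\kappa)T_0\le T\le2T_0 .$$

*The condensate density, in the original units, is at least $\frac\rho2(1-T/T_0)$. Hence infinite vortices and a condensate coexist for $(1-\kappa)T_0\le T<T_0$, and*

$$T_{\rm L}\le(1-\kappa)\,T_{\rm c}.$$

The constants are not optimised, and we do not reach the mesh $\Delta x=x_0$ of [4]. Nor do we cover the endpoint $c=0$ used there.

We first show that the field is uniformly close to a symmetric field with finite-range dependence. The vortices of that field percolate once a few links are added. We then remove these links, and the difference between the two fields, in exchange for joining more lines. This last step follows the enhancement method of Aizenman and Grimmett [10]. Trading field fluctuations for extra links is also the strategy of [11].

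Below, $\lambda\le1$, $\nu\le2$, and $L$ is large compared with all other parameters. Complex numbers are treated as vectors in the plane, and lattice distances use the maximum norm. Constants $C$ depend only on $c$, while $C_\lambda$ may also depend on $\lambda$.

*The condensate.* We use Gaussian domination [12]: $\langle e^{(f,\psi)}\rangle\le e^{(f,(-\Delta)^{-1}f)/2}$ for every $f$ with zero sum. It gives $\langle|\psi_0-\Psi|^2\rangle\le2G+o(1)$ and $\langle|\psi_0-\Psi|^4\rangle\le C$.

The partition function is unchanged by a constant shift of $\psi$. Differentiating twice in the shift gives $\langle4|\psi_0|^2-2\nu\rangle\ge0$. Hence $\langle|\Psi|^2\rangle\ge\nu/2-2G-o(1)$, which is the stated bound.

Integration by parts along $\Psi$ gives $\langle(|\psi_0|^2-\nu)\psi_0\cdot\Psi\rangle=2/\lambda L^3$. Writing $\Psi=\psi_0-(\psi_0-\Psi)$ and using Hölder's inequality, we obtain

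$$\langle|\psi_0|^4\rangle\le C.\tag{1}$$

*A symmetric approximation.* We shall compare two solutions of the overdamped Langevin equation $d\psi=-\nabla H\,dt+\sqrt2\,dW$ driven by the same noise. Put $w=\psi-\psi'$, $\hat w=w/|w|$, $b=(\psi+\psi')/2$ and $K=|\psi|^2\psi-|\psi'|^2\psi'$. Direct expansion gives

$$K\cdot\hat w=Q|w|,\qquad |K|\le\sqrt2\,Q|w|,\qquad Q=|b|^2+2(b\cdot\hat w)^2+\tfrac14|w|^2.\tag{2}$$

Call a site *large* if a component of $\psi$ there exceeds $\Lambda$ in absolute value.

**Lemma 1.** *For $\delta\in(0,1)$ there is $\lambda_0>0$ with the following property. Let $\lambda\le\lambda_0$, $\nu\le4G+\delta^2/8$ and $\Lambda\ge1/\lambda$. Then $\psi$ can be coupled to a field $\psi'$ such that, for some $R\le C_\lambda\log^2\Lambda$ (the constant also depending on $\delta$):*

1. *$\psi'_x$ is a fixed odd function of the variables $(\omega_{x+z})_{|z|\le R}$, where the $\omega_z$ are independent, identically distributed and symmetric;*
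2. *$|\psi_x-\psi'_x|\le2\delta$ unless there is a large site within distance $R$ of $x$.*

*Proof.* Condition on the large sites and their values. The other spins are then confined to $[-\Lambda,\Lambda]^2$. As in [13], we restore convexity by a Gaussian convolution. Set $m=\sqrt\lambda$ and $Y=\psi+\Gamma/\sqrt m$ on these sites, with $\Gamma$ standard Gaussian noise.

Given $Y$, the energy $H+\frac m2\sum|\psi-Y|^2$ is uniformly convex for small $\lambda$. The field is therefore sampled by the unique stationary solution $\Phi(Y,W)$ of its Langevin equation, reflected at the walls of the square. Define $\Phi'$ in the same way in a box with free boundary conditions and all spins confined to the square.

Let $r=\lceil\lambda^{-3}\log\Lambda\rceil$. Suppose that the $(r+1)$-neighbourhood of $x$ lies in the box and has no large site. Suppose also that $|Y-Y'|\le a$ within distance $r$ of $x$, where $a\ge\delta$. We claim that $w=\Phi(Y,W)-\Phi'(Y',W)$ satisfies

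$$|w_x|\le(1+3m)a,\qquad|\langle w_x\rangle|\le(1-\lambda)a.\tag{3}$$

Reflection only moves each component of $w$ towards zero, so

$$\partial_t|w|\le\Delta|w|-(m-\lambda\nu)|w|+ma .$$

On the boundary of the neighbourhood $|w|\le3\Lambda$. The barrier $\sum_i\cosh[\sqrt m(z_i-x_i)/2]$ gives $|w_z|\le a/(1-m\nu)+C\Lambda e^{-\sqrt m\,r/4}$ within distance $r/2$ of $x$. This proves the first bound on that whole region.

Suppose the second bound fails along a sequence $\lambda\to0$. Let $e$ be the direction of $\langle w_x\rangle$, and put

$$N(w)=2|w|+(e_1w_1)_++(e_2w_2)_+ .$$

This function is convex and homogeneous, and reflection does not increase it. It satisfies $3e\cdot w\le N(w)\le3|w|$, with equality on the right only on the ray through $e$. By (2), $\nabla N\cdot K\ge Q|w|/2$. Set $u=\langle N(w)\rangle/3a$ and $k=\langle\nabla N\cdot K\rangle/3a\ge0$. Stationarity gives

$$(m-\Delta)u\le m+\lambda(\nu u-k).\tag{4}$$

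We have $u_x>1-\lambda$ and $u\le1+3m$. A maximiser $z$ of $u_z-\lambda^2|z-x|_1$ within distance $r/2$ is thus at distance $o(r)$ from $x$. There $u_z>1-\lambda$ and $\Delta u_z\le6\lambda^2$, so (4) yields

$$\limsup k_z\le4G+\delta^2/8.\tag{5}$$

Applying (4) successively to neighbours shows that $u\to1$ and $\lambda k\to0$ at every fixed distance from $z$. At these sites $w/a-e\to0$ and $\lambda|\Phi|^2\le2\lambda Q\to0$ in probability.

Condition on $\Phi$ outside a box of fixed radius $\ell$ about $z$. The conditional energy is uniformly convex, with a modulus depending only on $\ell$, so $\Phi$ lies within $O(1)$ of its minimiser. That minimiser is then $o(\lambda^{-1/2})$ in probability, and is far from the walls. The Hessian near it tends to the Dirichlet Laplacian. Hence the fluctuation of $\Phi_z$ about the minimiser tends to a centred Gaussian, with variance $G_\ell$ per component, where $G_\ell\uparrow G$.

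Along a subsequence with $a$ bounded, $b_z=\Phi_z-ae/2+o(1)$ and $\nabla N\cdot K/3a=(1+o(1))Q$. Fatou's lemma and (2) give $\liminf k_z\ge4G_\ell+\delta^2/4$. If $a\to\infty$, the last term of $Q$ gives $k_z\to\infty$. Both cases contradict (5) for large $\ell$, which proves (3).

The law of $Y$ is stationary under

$$dY=(\langle\Phi(Y,W)\rangle_W-Y)\,dt+\sqrt{2/m}\,dB .$$

Start this equation from $Y=\psi+\Gamma/\sqrt m$. For each $x$, run its analogue in the box of radius $R$ about $x$, with the same $B$, from $Y'=\Gamma/\sqrt m$.

If that box has no large site, then $|Y-Y'|\le3\Lambda$ at all times. By (3), a bound $a\ge\delta$ on $|Y-Y'|$ improves to $(1-\lambda/2)a$ after one unit of time, on a box whose radius is smaller by $r$. We reach $\delta$ after $n=\lceil2\lambda^{-1}\log(3\Lambda/\delta)\rceil$ steps, so we take $R=(n+1)r+1$.

At time $n$, resample $\psi=\Phi(Y,W)$ and put $\psi'_x=\Phi'_x(Y',W)$. The field $\psi$ has the equilibrium law, and $\psi'$ is odd in $\omega=(\Gamma,B,W)$. The first bound in (3) gives item 2. ∎

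*An auxiliary network.* We use one elementary fact repeatedly.

**(D)** Suppose each site, independently with probability $p$, requests a translate of a fixed pattern of $J$ marks. Then all requests can be covered by independent marks of probability $Jp^{1/J}$.

Indeed, a request can be realised as the success of $J$ independent trials of probability $p^{1/J}$, one for each mark.

Let $\varphi=\psi+\eta\zeta$, where $\eta\le1/8$ and the $\zeta_x$ are independent and uniform in the unit disc. A bond is *hot* if the phases of $\varphi$ at its ends differ by at least $\pi/2$, or if $|\varphi|\le1$ at one end. A cube is hot if it has a hot bond. A face with no hot bond is unpierced, and it stays so if its corner values move by at most $1/2$.

We partition the cubes into *cells*. Each cube is a seed with probability $q$, and carries a uniform integer $n\in[4,132]$. If there is no other seed within distance 300, the box of $(2n+1)^3$ cubes centred on the seed is a cell. Each remaining cube is a cell by itself. By (D), we can fix $q=q(c)>0$ so that all the boxes are covered by an independent set of cubes of density $c/2$.

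The *ports* of a cell are its pierced boundary faces. Its *pieces* are the classes of its cubes connected through pierced interior faces. Each piece has equally many incoming and outgoing ports. Each possible cell carries an independent uniform ordering of its boundary faces.

Every cube receives three independent marks: a merge mark with probability $s$, a first mark with probability $\epsilon$, and a second mark with probability $\epsilon'$. A cube is *wild* if it is hot and has a first mark, or if it has a second mark. We link faces as follows.

- A cell is *merged* if its central cube has a merge mark. Each of its cubes then links all its pierced faces, or all six faces if it is wild.
- In an unmerged cell, the $j$th incoming port of each piece is linked to its $j$th outgoing port.

Connectivity increases with each kind of mark. Finally, each face is a *ghost* with probability $h$. Let $F$ indicate that a fixed face, the origin, is connected to a ghost, and put $M(s,\eta,\epsilon,\epsilon')=\langle F\rangle$.

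For $\eta=\epsilon=\epsilon'=0$ and $s\le c/2$, the cubes that are merged or lie in boxes can be included among those joined by rule $c$. Therefore

$$M(s,0,0,0)\le hn+\mathbb P(l\ge n)\qquad(n\ge2).\tag{6}$$

*Long lines from symmetry.* Put $\varphi'=\psi'+(\eta+2\delta)\zeta'$, where the $\zeta'_x$ are uniform in the unit disc and are included in $\omega$. The *reference network* is built from $\varphi'$ with the same cells and orderings, all cells being unmerged. In addition, each site is a *hub* with probability $p$, and a hub links all faces within distance $R'=R+1000$.

**Lemma 2.** *For every $p>0$, the reference network on $\mathbb Z^3$ has an infinite cluster with positive probability.*

*Proof.* Let $f_n(p)$ be the probability that a face of a given cube is connected to distance at least $n$. We first show that $f_n(0)$ does not decay exponentially. Symmetry and topology are combined in a related way in [7,14].

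Let $A$ be the phase increment of $\varphi'$ along a bond, divided by $2\pi$. Its curl is the vortex current. Join each linked pair of ports by a path in its cell, chosen by a fixed rule. This splits the current into conserved integer currents: one for each cluster, and a remainder inside each cell.

Each finite conserved current is the curl of an integer bond field supported in its bounding box, and we fix one such field for each current. Subtract from $A$ the fields of all remainders and of all clusters of diameter at most $n$. Call the result $A_n$. For large $n$, its value on a bond depends only on the variables within distance $2n$. That value is unchanged if all the $\omega_z$ in this neighbourhood change sign.

Consider the square $|x_1|,|x_3|\le3n$, $x_2=0$. Reverse the sign of $\omega_z$ for $z_3>0$, an operation that preserves the measure. Let $X_\pm$ be the resulting change in the sum of $A_n$ up the side $x_1=\pm3n$.

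The phase changes by $\pi$ at the top of the side and is unchanged at the bottom, so $X_\pm\in\mathbb Z+\frac12$. Repeating the reversal changes the sign of $X_\pm$, so their laws are symmetric. They are also independent. Hence $\mathbb P(X_+=X_-)\le1/2$.

Now suppose that, in both configurations, no cluster of diameter greater than $n$ meets a cell touching the square. Then $A_n$ has zero circulation around the square in both. The horizontal sides are unchanged, so $X_+=X_-$. Such a cluster therefore exists with probability at least $1/4$, and $f_{\lfloor n/3\rfloor}(0)\ge1/Cn^2$.

Next we use the OSSS inequality [15]. For a Boolean function of independent variables, the variance is at most $\sum_z\delta_zI_z$. Here $\delta_z$ is the probability that an algorithm computing the function queries variable $z$, and $I_z$ is the probability that resampling this variable changes the function.

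Group all the variables at $z$, including its hub, into one. They affect only links within distance $R'$. Thus $I_z$ is at most twice the probability that the hub at $z$ is pivotal, and $\sum_zI_z\le2f_n'$.

Explore the clusters meeting a shell of thickness $4R'$ at a uniform distance in $[1,n]$. A variable is queried only if a face within a bounded distance of it is connected to the shell. Hence $\delta_z\le C_R\Sigma_n/n$, where $\Sigma_n=\sum_{j<n}f_j$, and

$$f_n'\ge\frac{n}{C_R\Sigma_n}f_n(1-f_n).$$

If $f_n(p_0)\to0$, the last factor is at least $1/2$ on $[0,p_0]$ for large $n$. By Lemma 3.1 of [16], bounded increasing functions satisfying such an inequality and tending to zero at $p_0$ decay exponentially for every $p<p_0$. This contradicts the bound at $p=0$. ∎

*The field near a vortex.* Local modifications are costly where the field is large. We need to exclude this uniformly in $\lambda$, even after conditioning on long vortices. Put $r_x=|\varphi_x|$ and $o_x=\varphi_x/\max(1,r_x)$. The auxiliary network depends on the field only through $o$.

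**Lemma 3.** *Condition on $\zeta$ and on $(o_x)_{x\in S}$, for any set of sites $S$.*

*(a) At every site, $\langle r_x+|\nabla_xH|\rangle\le C_\lambda$. Suppose that each site of $S$ is within distance $D$ of a hot bond with both ends in $S$. Then the constant can be chosen to depend only on $D$.*

*(b) When $S$ is the whole lattice, the large sites are stochastically dominated by an independent set of density $C_\lambda e^{-\Lambda}$.*

*Proof.* Let $\theta_{xy}$ be the phase difference on a bond. Unless $r_x\le1$ is fixed by the conditioning, its density given everything else is proportional to $r_xe^{-H}$, and

$$\partial_{r_x}H\ge6r_x+\tfrac\lambda2r_x^3-\sum_{y\sim x}r_y\cos\theta_{xy}-C.\tag{7}$$

Integration by parts against $\min\{(r_x-1)_+,1\}$ gives, at every site,

$$\langle6r_x+\tfrac\lambda2r_x^3\rangle\le\sum_{y\sim x}\langle r_y(\cos\theta_{xy})_+\rangle+C.\tag{8}$$

Let $r^*=\max_x\langle r_x\rangle$. At the maximiser, (8) gives $r^*\le C_\lambda$. It also gives $\langle|\nabla_xH|\rangle\le C(1+r^*)$ everywhere.

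For the uniform bound, put $d_x=r^*-\langle r_x\rangle$. By (8), $d_x\ge d_y/6-C$ for neighbours. At some end of each hot bond in $S$ we have $d\ge r^*/6-C$, because either a cosine drops out of (8) or $r\le1$. Hence

$$\max_S\langle r_x\rangle\le(1-6^{-3D-2})r^*+C.\tag{9}$$

Take an unconditioned sample of $\psi$ and freeze both fields on $S$. Evolve them elsewhere by the Langevin equation with common noise, which preserves both laws. By (2), $(|w|-2\sqrt\nu)_+$ is a subsolution of the heat equation off $S$. At long times it is bounded by the harmonic extension of its values on $S$. With (1), this gives $r^*\le\max_S\langle r_x\rangle+C$. Combining this with (9) proves (a).

For (b), condition also on whether $r_x>\Lambda-1$ at any collection of sites. By (7), the radial density decays at rate at least 2 beyond $r_0=C_\lambda(1+\max_{y\sim x}r_y)^{1/3}$. Given the other spins, $r_x$ is therefore dominated by $\max(\Lambda,r_0)$ plus an exponential variable of rate 2.

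It follows that $E^*=\max_x\langle e^{r_x}\rangle$ obeys $E^*\le C_\lambda e^\Lambda\sqrt{E^*}$. The neighbours of a site are thus all below $3\Lambda$, except with probability $C_\lambda e^{-\Lambda}$. On that event $r_0\le C_\lambda\Lambda^{1/3}$, and an unexamined site exceeds $\Lambda-1$ with probability at most $C_\lambda e^{-\Lambda}$. Examining the sites one by one proves (b). ∎

*Filling a box.* Vortices cannot be cut, so a local modification must deal with all the lines that enter a box. Index the cubes of a box by $\{0,\dots,2n\}^3$, with $4\le n\le132$. Cube $u$ has corners $u+\{0,1\}^3$. Call a cube a *node* if its three indices are even.

**Lemma 4.** *Fix generic phases on the surface sites of the box. There is a set of interior fields with $1/2<|\varphi|<1$, of volume at least $1/C$, with the following property. All boundary cubes other than nodes lie in one piece, the* core*. Each boundary node lies in the core or is a piece by itself.*

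*Suppose that any two surface phases differ by at least $\alpha$. Then we can also require two given cubes with ports to lie in the core, keeping a volume at least $\alpha^{16}/C$.*

*Proof.* We begin with a fact about one cube. Orient its edges, and call the orientation *odd* if, around each face, three edges point one way and one the other. An example is given by the signs $(-1)^{x_2+x_3}$, $(-1)^{x_3}$ and $+1$ in the three directions. Reversing all edges at a vertex preserves oddness. By such reversals we can prescribe the orientation of any forest.

If the forest avoids two adjacent vertices, the odd orientation can moreover be made acyclic. A shortest directed cycle has no chord, so it is one of the four skew hexagons $h_1\dots h_6$. Oddness forces each of the two opposite vertices outside a directed hexagon to be a source or a sink.

One of the avoided vertices, say $h_1$, lies on the hexagon. Reverse its edges. The hexagon is no longer directed, and none of $h_3,h_4,h_5$ is a source or sink. Every other skew hexagon omits one of these three vertices, so none is directed.

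Now divide the interior sites into $n^3$ *blocks*, namely the corners of the cubes with three odd indices. Give site $x$ the phase

$$\pi\sum_i\lfloor x_i/2\rfloor+t_x .$$

For each block, all eight angles $t_x$ lie in one short arc. Choose all arcs within a common open half-circle. Choose them also so that no bond to a surface site can have antipodal ends. This excludes at most twelve angles per block, so the arcs can have length at least $1/C$.

Bonds between different blocks are then never antipodal. Orient each bond within a block towards increasing $t$. Its phase increment is $t_y-t_x-\pi\,{\rm sgn}(t_y-t_x)$. Hence an odd orientation pierces all six faces of the block, and any acyclic orientation is realised by ordering the $t_x$.

If all blocks are odd, the cubes with two or three odd indices lie in one piece. This is the core. A boundary cube with one odd index shares a bond with each adjacent block. It has a face made of that bond and two surface sites, and this face leads to a cube of the core. The two orientations of the bond give winding numbers on this face that differ by one. So one orientation attaches the cube to the core.

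These boundary cubes correspond to the unit edges on the surface of an $n\times n\times n$ array of blocks. We assign them to blocks as follows.

- A corner block takes its three edges lying on the edges of the array.
- The other blocks along an edge of the array take their own edge on it, and share out the surface edges perpendicular to it.
- On each side, the edges of an $(n-2)\times(n-2)$ grid remain. In each row one square takes two transverse edges and the others take one, and likewise in each column. Placing these special squares on different cyclic diagonals gives each block at most three edges.

Each block receives a forest avoiding two adjacent vertices. All the required orientations can therefore be realised, on a set of volume at least $1/C$.

A boundary node is adjacent only to cubes of the core, except for one inward neighbour when the node is not on an edge of the box. The face towards that neighbour has its four phases in a half-circle, so it is unpierced. This proves the first statement.

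A node that is not on an edge of the box has only one exterior face. If that face is pierced, flux conservation puts the node in the core.

A node on an edge or corner has a face leading to the core with exactly one interior corner. The two neighbours of this corner in the face have phases differing by at least $\alpha$. Their antipodes cut the circle into two arcs, each of length at least $\alpha$, on which the winding numbers differ. We place the arc of the corresponding block inside one that pierces the face.

Two given nodes can use different blocks, because a node that is not a corner has two choices. Their arcs can have length $\alpha/C$ and contain no antipodal pair. They then lie in a common open half-circle, in which we place the other arcs. Only sixteen angles are restricted to length $\alpha/C$. ∎

*Removing the extra links.* The next estimate converts each auxiliary parameter into an increase of $s$.

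**Lemma 5.** *Let $c/8\le s\le c/2$, $0<\epsilon\le1/2$ and $\epsilon'\le\epsilon$. Uniformly in $h$ and large $L$,*

$$\partial_{\epsilon'}M\le C_\lambda(\epsilon^{-1/2}\partial_sM+M).\tag{10}$$

*If $\epsilon'=0$, then*

$$\partial_\epsilon M+|\partial_\eta M|\le C(\epsilon^{-1/2}\partial_sM+M).\tag{11}$$

*Proof.* Let $Z_x$ be the set of cubes within distance 2000 of site $x$. Let $\mathcal P_x$ be the event that $F=0$, but that $F$ becomes 1 when we merge every cell contained in $Z_x$ and link all faces of the eight cubes at $x$. Russo's formula bounds $\partial_\epsilon M$ and $\partial_{\epsilon'}M$ by $C\sum_x\mathbb P(\mathcal P_x)$.

Differentiating the density of $\varphi$ gives $\partial_\eta M=\sum_x\langle F\,\zeta_x\cdot\nabla_xH\rangle$. Given everything except $\varphi_x$, the force $\nabla_xH$ has mean zero. If $F$ vanishes for all $\varphi_x$, there is no contribution. Otherwise we replace $F$ by $F-1$, which vanishes outside $\mathcal P_x$. Thus

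$$|\partial_\eta M|\le\sum_x\langle|\nabla_xH|;\mathcal P_x\rangle.\tag{12}$$

Reveal $\zeta$, the cells, orderings, marks and ghosts. Then explore the clusters of all faces of $Z_x$, revealing $o$ on each cell adjacent to an explored face. This determines $\mathcal P_x$ and conditions only on the revealed values.

When $\epsilon'=0$, each linked face is pierced or belongs to a hot cube. Provided $Z_x$ contains a hot bond, Lemma 3(a) applies with a fixed $D$. If there is no hot bond in $Z_x$, then $\mathcal P_x$ requires both the origin and a ghost to be faces of the cubes at $x$. By (1), these terms contribute at most $Ch\le CM$ to (12).

It therefore suffices to prove

$$\sum_x\mathbb P(\mathcal P_x)\le C(\epsilon^{-1/2}\partial_sM+M).\tag{13}$$

Here and in the rest of the proof, $C$ becomes $C_\lambda$ if $\epsilon'>0$.

Let $\mathcal C$ be the cluster of the origin. On $\mathcal P_x$, the cluster $\mathcal C$ meets $Z_x$ and some face of $Z_x$ is connected to a ghost. The terms with the origin in $Z_x$ therefore sum to at most $CM$. Those with a ghost in $Z_x$ sum to at most $Ch\langle|\mathcal C|(1-h)^{|\mathcal C|}\rangle\le CM$.

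For the remaining terms, Lemma 3(a) and Markov's inequality allow us to assume that $|\varphi|\le C$ throughout $Z_x$, at the cost of a factor 2. The conditional density of the field in any box of $Z_x$ is then bounded above and below. We can change seeds, orderings and merge marks in $Z_x$ at constant cost. We can also replace the field in a box by any set of values of volume $V$, at cost $C/V$. Our aim is to produce a pivotal merge mark in $Z_x$.

Merge the cells of $Z_x$ one at a time. If $F$ changes, we have found such a mark. Otherwise $\mathcal C$, now taken after these merges, and the cluster of a ghost both reach the cubes at $x$.

Consider the concentric boxes $B_4,\dots,B_{132}$ about one of these cubes. Any one of them, $B$, can be made a cell by changing nearby seeds. All affected cells lie well inside $Z_x$. We keep them merged, so connectivity is unchanged.

Follow a chain of links from the origin, and one from the ghost, towards $x$. Stop each just before its first link inside $B$. They end at boundary faces $f_1$ and $f_2$, belonging to cubes $u_1$ and $u_2$ of $B$. Each $f_i$ is pierced unless $u_i$ is wild.

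Now fill $B$ as in Lemma 4 and unmerge it. We claim that its ordering can be chosen so that $F=0$. Before the filling, the pierced faces of each cube were either all in $\mathcal C$ or all outside it. The ports in $\mathcal C$ therefore have zero net flux, both in total and in every piece consisting of one cube. The same follows for the core, which is the only other piece with ports. We pair the ports of $\mathcal C$ among themselves. No link outside $B$ has changed, so the claim follows.

It remains to ensure that merging $B$ connects $f_1$ to $f_2$. Put $\alpha=\epsilon^{1/32}$. There are two cases.

First, suppose that some $B_n$ with $n\le131$ has no two surface phases within $\alpha$, and no boundary cube with a first or second mark. Take this box as $B$. Both $f_i$ are pierced, and Lemma 4 puts both $u_i$ in the core. The cost is $C\alpha^{-16}=C\epsilon^{-1/2}$.

Otherwise, each of these 128 boxes has a close pair of phases or a marked boundary cube. Their surfaces are disjoint, as are their sets of boundary cubes. Condition on everything except the field and these marks inside $B_{132}$. The probability of this case is then at most $C\alpha^{128}=C\epsilon^4$.

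For each exterior configuration compatible with it, take $B=B_{132}$ and use the first part of Lemma 4. All cubes of $B$ become hot. Put first marks on $u_1$, on $u_2$, and on a neighbour of each in the core. These marks have no effect while $B$ is unmerged, and they connect $f_1$ to $f_2$ when it is merged. Their cost $\epsilon^{-4}$ is cancelled by the factor $\epsilon^4$.

In both cases the merge mark of $B$ is pivotal. Summing over $x$ and using Russo's formula proves (13). ∎

*Proof of the theorem.* Let $C$ be the constant in (11), which does not depend on $\lambda$. Choose $\epsilon$, and then $\eta$, so that

$$2C\sqrt\epsilon\le c/8,\qquad C\eta/\sqrt\epsilon\le c/8.$$

Take $\delta\le1/16$ much smaller than $\eta$, as specified below, and take $\lambda,\nu$ as in Lemma 1. Then choose $\epsilon'\in(0,\epsilon]$ with $C_\lambda\epsilon'/\sqrt\epsilon\le c/8$.

We now couple $\varphi$ and $\varphi'$. If $|\psi_x-\psi'_x|\le2\delta$, the disc of radius $\eta$ about $\psi_x$ lies in the disc of radius $\eta+2\delta$ about $\psi'_x$. Declare each site exceptional, independently of $\psi,\omega$ and $\zeta$ as constructed in Lemma 1, with probability $1-\eta^2/(\eta+2\delta)^2$.

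At a non-exceptional site put $\varphi'_x=\varphi_x$. At an exceptional site draw $\varphi'_x$ uniformly from the difference of the two discs. If $|\psi_x-\psi'_x|>2\delta$, draw $\zeta'_x$ independently. In all cases the $\zeta'_x$ have the required independent uniform law. Away from the $R$-neighbourhoods of large sites, $|\varphi-\varphi'|\le1/2$, and the fields differ only at exceptional sites.

Around each exceptional site, request merge marks and first marks within distance 200. By (D), if $\delta$ is small enough these are covered by independent marks of probabilities $c/16$ and $\epsilon$. This choice of $\delta$ depends only on $c$.

By Lemma 3(b), the large sites are contained in an independent set of density $C_\lambda e^{-\Lambda}$, which is independent of $o$. Around each site of this set, and around each hub, request merge marks and second marks within distance $R'+200$. Each request involves at most $C_\lambda\log^6\Lambda$ marks. By (D), taking $\Lambda$ large and then $p>0$ small covers these requests by independent marks of probabilities $c/16$ and $\epsilon'$. All the marks so obtained are independent of $o$ and of the cells.

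Every connection of the reference network is now present in the auxiliary network with parameters $(c/8,\eta,\epsilon,\epsilon')$. For a hub, this holds because all nearby cubes are wild and their cells are merged.

For the other links, consider a face on which the two winding numbers differ. Either it is near a large site, or it has a hot bond and an exceptional corner. In both cases its two cubes are wild and their cells are merged. An affected cell thus connects all the ports of each reference piece. In an unaffected cell the pairings agree, or the cell is merged.

By Lemma 2, there is therefore $\theta>0$, independent of $h$, such that

$$\liminf_{L\to\infty}M(c/8,\eta,\epsilon,\epsilon')\ge\theta\qquad\text{for every }h>0.$$

Decrease $\epsilon'$, then $\eta$, then $\epsilon$ to zero. While decreasing each parameter $t$, increase $s$ by $C\epsilon^{-1/2}|dt|$, using $C_\lambda$ in the first stage. By our choices, each stage adds at most $c/8$ to $s$. By (10) and (11), $\log M$ falls by at most 1 in total. Hence $\liminf_LM(c/2,0,0,0)\ge\theta/e$.

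Letting $h\to0$ and then $n\to\infty$ in (6) gives $P_\infty\ge\theta/e>0$ for all $\lambda\le\lambda_0$ and $\nu\le4G+\delta^2/8$.

The condition on $\nu$ is $T\ge(1-\kappa)T_0$, with $1-\kappa=(1+\delta^2/32G)^{-1}$. For $T\le2T_0$ we have $\lambda\le2(\Delta x/x_0)^2$, so we may take $a_0=\sqrt{\lambda_0/2}$. Since $T_{\rm c}\ge T_0$, the theorem follows. ∎

In conclusion, the vortex tangle of the weakly interacting gas percolates strictly inside the ordered phase, by a relative margin that stays positive as $\Delta x\to0$. It was suggested in [3] that a temperature-dependent $c$ might bring the two transitions together. Since connectivity increases with $c$, this cannot happen at weak coupling for any choice bounded away from zero. The purely stochastic rule $c=0$, strong coupling, and the fractal exponents measured in [4] remain beyond the present proof.
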